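\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\title{Hidden symmetries and the Dirichlet-to-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the smooth compact Riemannian manifolds whose Dirichlet-to-Neumann operator commutes with the boundary Laplacian. We first prove that every differential symmetry of the Cauchy data of harmonic functions comes from a higher symmetry of the Laplacian on the whole manifold. Commutativity is therefore equivalent, in every dimension, to the existence of a second-order symmetry extending the boundary Laplacian. We then classify the commuting manifolds completely in dimension three, and in higher dimensions when a boundary component is Einstein or generic. Variables must separate, and the manifold is a cylinder, a folded cylinder, or a capped cylinder. Finally, in dimension at least three, Euclidean balls are the only compact manifolds whose Dirichlet-to-Neumann operator satisfies a monic quadratic equation with differential coefficients.
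\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact connected $C^\infty$ Riemannian manifold of dimension $n\geq2$, with nonempty boundary and outward unit normal $\nu$. Laplacians are nonnegative, and differential operators have smooth real coefficients. The \emph{Dirichlet-to-Neumann operator} $\Lambda$ sends the boundary value of a harmonic function $u\in C^\infty(M)$ to $\partial_\nu u$.

On the Euclidean unit ball, $\Lambda$ satisfies
\begin{equation}\label{eq:ball}
[\Lambda,\Delta_{\partial M}]=0\qquad\text{and}\qquad \Lambda^2=\Delta_{\partial M}-(n-2)\Lambda .
\end{equation}
Each relation has a cause in the interior. The operators $-\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$ and $x\cdot\nabla$ preserve harmonic functions, and they restrict on the sphere to $\Delta_{\partial M}$ and $\partial_\nu$. We show that, on any manifold, relations of this kind always have such a cause.

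Our motivation is the problem, posed by Girouard, Karpukhin, Levitin and Polterovich \cite[Section~2.2]{GKLP}, of characterizing the Riemannian manifolds on which $[\Lambda,\Delta_{\partial M}]=0$. As they point out, symbol calculus cannot settle it, because the symbol of $\Lambda$ does not see the interior. Among Euclidean domains with $n\geq3$, only balls occur \cite{GKLP,S25}. Speciel solved the problem for oriented surfaces \cite{S25,S26}. He also showed that, for $n\geq3$, a metric conformal to the Euclidean ball has $\Lambda$ commuting with the round Laplacian only if it is radial \cite[Theorem~C]{S26}. In dimensions $n\geq3$, these results all fix the conformal class of the interior in advance. We make no assumption on the interior.

\subsection{Symmetries of the Cauchy data}

Following \cite{Eastwood}, a differential operator $L$ on $M$ is a \emph{symmetry} if $\Delta L=L'\Delta$ for some differential operator $L'$. Two operators are \emph{equivalent} if they differ by an operator of the form $B\Delta$. The principal symbol of a symmetry is a conformal Killing tensor. A symmetry of order two or more need not come from any group of transformations, and is then often called \emph{hidden}.

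\begin{maintheorem}\label{thm:A}
Let $A_0,A_1,B_0,B_1$ be differential operators on $\partial M$. The following are equivalent:
\begin{enumerate}
\item $\Lambda(A_0+A_1\Lambda)=B_0+B_1\Lambda$;
\item there is a symmetry $L$ on $M$ such that every harmonic $u$ satisfies
\[
Lu=A_0u+A_1\partial_\nu u\quad\text{and}\quad\partial_\nu Lu=B_0u+B_1\partial_\nu u\quad\text{on }\partial M.
\]
\end{enumerate}
The symmetry is unique up to equivalence, and can be taken to have order at most $\max\{\ord A_0,\,1+\ord A_1\}$.
\end{maintheorem}

\begin{corollary}\label{cor:commute}
We have $[\Lambda,\Delta_{\partial M}]=0$ if and only if $M$ has a second-order symmetry that acts as $\Delta_{\partial M}$ on both the Dirichlet and the Neumann data of harmonic functions.
\end{corollary}

Theorem~\ref{thm:A} is an inverse theorem of Calder\'on type. The closest result is the uniqueness theorem for the smooth anisotropic Calder\'on problem in the recent preprint \cite{OpenAI}. That theorem extends boundary \emph{diffeomorphisms} preserving the data to isometries, and so it does not reach symmetries of higher order. We use no result from \cite{OpenAI}, but Section~\ref{sec:green} has the same outline as its proof. A kernel that is harmonic in each variable is continued from a cross towards the diagonal, near a point where a ball touches the frontier of the known region. Continuation by doubly orthogonal bases is classical; see \cite{Zeriahi}. The control at the diagonal is different here. We use negatively curved conformal metrics and a Carleman estimate for $\Delta_x-\Delta_y$, whose positivity is akin to that of the Mukhometov--Pestov identity.

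\subsection{Commutativity and separation of variables}

Let $n\geq3$, and let $\Sigma$ be a component of $\partial M$, with induced metric $h$. A \emph{Killing tensor} of $\Sigma$ is a field $k$ of quadratic forms on $T^*\Sigma$ that is invariant under the geodesic flow. For any field $k$ of quadratic forms, put $\hat k=-\diver_h(k\nabla\,\cdot\,)$. We call $\Sigma$ \emph{admissible} if $[\hat k,\Delta_h]=0$ for every Killing tensor $k$.

By a formula of Carter \cite{Carter,DV}, this commutator vanishes whenever $k$ commutes with the Ricci tensor. Hence all surfaces and all Einstein manifolds are admissible. So are the manifolds whose only Killing tensors are the constant multiples of $h^{-1}$. These include generic metrics \cite{KM}, negatively curved manifolds \cite[Theorem~1.6]{DS}, and surfaces of negative Euler characteristic \cite{Kol}.

A \emph{separable collar} over $\Sigma$ of length $T\in(0,\infty]$ is a diffeomorphism $\pi$ from $[0,T)\times\Sigma$ onto an open subset of $M$, with $\pi(0,x)=x$ and
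\begin{equation}\label{eq:collar}
\pi^*g=c\,(dt^2+q_t^{-1}),\qquad c=(\det q_t)^{1/(n-2)}.
\end{equation}
Here $q_t$ is a smooth curve of positive definite Killing tensors of $(\Sigma,h)$ with $q_0=h^{-1}$, and the determinant is taken with respect to $h$. In such a collar, $\Delta=c^{-1}(-\partial_t^2+\hat q_t)$. If $\Sigma$ is admissible, the Laplace equation thus reduces to an ordinary differential equation in each eigenspace of $\Delta_h$.

\begin{maintheorem}\label{thm:B}
Let $n\geq3$, and suppose that some component $\Sigma$ of $\partial M$ is admissible, as is always the case when $n=3$. Then $[\Lambda,\Delta_{\partial M}]=0$ if and only if there is a separable collar $\pi$ over $\Sigma$ of one of the following types.
\begin{enumerate}
\item \emph{Cylinder.} $T<\infty$, and $\pi$ extends to a diffeomorphism $[0,T]\times\Sigma\to M$ with $q_T=q_0$.
\item \emph{Fold.} $T<\infty$, and $\pi$ extends to a Lipschitz surjection $[0,T]\times\Sigma\to M$. Its only identifications are $(T,x)\sim(T,\iota x)$, for an isometric involution $\iota\neq\operatorname{Id}$ of $(\Sigma,h)$.
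\item \emph{Cap.} $T=\infty$, and the complement of the image of $\pi$ has zero capacity.
\end{enumerate}
\end{maintheorem}

These types correspond to the flat cylinder, the logarithmic oval and the disc in \cite[Theorem~B]{S26}. The unit ball is a cap, with $t=(r^{2-n}-1)/(n-2)$ and $q_t=r^{2n-4}h^{-1}$. On a compact interval of positive $t$, we may add to $q_t$ any small curve of quadratic expressions in rotation fields. This gives infinite-dimensional families of nonradial commuting metrics on the ball.

For a fold whose involution has fixed points, use oblate spheroidal coordinates $x+iy=\cosh s\cos\vartheta\,e^{i\theta}$, $z=\sinh s\sin\vartheta$. The Euclidean metric has the form \eqref{eq:collar} with $h$ round, $dt=-ds/\cosh s$ and $q=\cosh^2s\;h^{-1}-\partial_\theta^2$. Interpolating $q$ to $h^{-1}$ on an outer spheroid gives a commuting metric on the three-ball, folded along the focal disc.

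For most boundaries the answer is simpler.

\begin{corollary}\label{cor:warped}
Let $n\geq3$, and suppose that some component $(\Sigma,h)$ of $\partial M$ has no Killing tensors other than the constant multiples of $h^{-1}$. Then $[\Lambda,\Delta_{\partial M}]=0$ if and only if $M$ is either
\begin{enumerate}
\item a warped product $([-a,a]\times\Sigma,\ ds^2+f(s)^2h)$ with $f(\pm a)=1$, or
\item the quotient of such a product, with $f$ even, by $(s,x)\mapsto(-s,\iota x)$ for a free isometric involution $\iota$.
\end{enumerate}
\end{corollary}

We prove Theorem~\ref{thm:B} and Corollary~\ref{cor:warped} in Section~\ref{sec:separation}. We do not know whether admissibility can be dropped from Theorem~\ref{thm:B} when $n\geq4$. Corollary~\ref{cor:commute} holds without it.

\subsection{Rigidity of Euclidean balls}

The second relation in \eqref{eq:ball} singles out the ball among all Riemannian manifolds, even when its coefficients are unspecified.

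\begin{maintheorem}\label{thm:C}
Let $n\geq3$. Then $\Lambda^2=B_0+B_1\Lambda$ for some differential operators $B_0,B_1$ on $\partial M$ if and only if $M$ is isometric to a Euclidean ball. In particular, $\Lambda^2$ is never a differential operator.
\end{maintheorem}

The special case $\Lambda^2=\Delta_{\partial M}$ was excluded for Euclidean domains in \cite[Theorem~1.3]{GKLP}. We prove Theorem~\ref{thm:C} in Section~\ref{sec:ball}.

\section{Continuation of Green kernels}\label{sec:green}

This section contains the analysis behind Theorem~\ref{thm:A}. An operator is \emph{flat} on a set if its coefficients vanish there to infinite order.

\begin{theorem}\label{thm:linear}
Let $R$ be a differential operator on $M$, flat on $\partial M$, such that $\int_Mv\,Ru=0$ for all harmonic $u,v\in C^\infty(M)$. Then $R=\Delta A+B\Delta$ for differential operators $A,B$ on $M$, with $A$ flat on $\partial M$.
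\end{theorem}

\subsection{Reduction to a local problem}

Attach a collar to $M$ and extend the metric. Let $\hM$ be the interior of the enlarged manifold, let $G$ be its Dirichlet Green operator and kernel, and put $E=\hM\setminus M$. Fix a thinner collar $E_0\subset E$ of the new boundary, and let $\mathcal H$ be the span of the functions $G(\cdot,y)$ with $y\in E_0$. Call a $k$-jet $u$ \emph{harmonic} if the $(k-2)$-jet of $\Delta u$ vanishes. The harmonic $k$-jets form a smooth vector bundle.

\begin{lemma}[cf.\ \cite{Malgrange}]\label{lem:jets}
At each $x\notin\overline{E_0}$, the $k$-jets of the functions in $\mathcal H$ are exactly the harmonic $k$-jets. Consequently, a differential operator on $M$ that annihilates $\mathcal H$ has the form $B\Delta$.
\end{lemma}
\begin{proof}
Let $\mu$ be a distribution of order at most $k$, supported at $x$, that annihilates $\mathcal H$. Then $G\mu$ vanishes on $E_0$, so it is supported at $x$ by unique continuation. Since $\mu=\Delta G\mu$, the order of $G\mu$ is at most $k-2$. Thus $\mu$ annihilates all harmonic jets. An operator that annihilates the harmonic jets factors through the surjective bundle map induced by $\Delta$.
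\end{proof}

Extend $R$ by zero, and let $\Gamma(x,y)$ be the kernel of $GRG$. All kernels below are considered off the diagonal, where they are smooth. We have $\Delta_x\Gamma=R_xG$ and $\Delta_y\Gamma=R^*_yG$. By hypothesis, $\Gamma=0$ on $E\times E$.

Call a point \emph{regular} if there are differential operators $A,\tilde A$ near it such that
\[
\Gamma(x,y)=A_xG(x,y)\quad\text{and}\quad\Gamma(y,x)=\tilde A_xG(x,y)
\]
for all $x$ near the point and all $y\in E$. By unique continuation, the kernels $A_xG$ and $\tilde A_xG$ do not depend on the choice of these operators. Points of $E$ are regular, with $A=\tilde A=0$. Let $U$ be the union of the components of the regular set that meet $E$. Our goal is to prove that $U=\hM$.

Define $K=A_xG$ on $U\times\hM$, and $K=\Gamma-\tilde A_yG$ on $\hM\times U$. On both sets,
\begin{equation}\label{eq:system}
\Delta_xK=R_xG,\qquad\Delta_yK=0.
\end{equation}
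Indeed, on the first set, $\Delta_xK-R_xG$ is harmonic in $y$ and vanishes for $y\in E$. On the second, $\Delta_yK$ is harmonic in $x$ and vanishes for $x\in E$. The two definitions agree on $U\times E$, and hence on $U\times U$. Below, \emph{solution} means a solution of \eqref{eq:system}. The difference of two solutions is harmonic in each variable, so it obeys unique continuation.

Suppose that $U\neq\hM$. Choose a small ball in $U$ whose boundary touches $\hM\setminus U$, at a point $p\in M$. There is then a smooth function $\psi$ near $p$ with $\psi(p)=0$, $d\psi(p)\neq0$, and $\psi>0$ outside $U\cup\{p\}$. For large $C$, the Hessian of $\psi$ in the metric $g_0=e^{-2C\psi}g$ is negative definite on $\ker d\psi(p)$. After replacing $\psi$ by $\psi-C'\psi^2$, we may assume that $\psi$ is strictly $g_0$-concave near $p$.

Write $|x-y|$ for the $g_0$-distance. Fix a small $g_0$-ball $B$ of radius $r_*$ about $p$, on whose closure all these properties hold and $d\psi\neq0$.

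\subsection{Extension from a cross}

Let $X_0\Subset X$ be nonempty open sets with $X$ connected. Say that $\alpha\in(0,1]$ is an \emph{exponent} at $x\in X$ if, on some neighborhood of $x$,
\[
|u|\leq C\|u\|_{L^2(X_0)}^\alpha\|u\|_{L^2(X)}^{1-\alpha}\qquad\text{for all harmonic }u\in L^2(X).
\]
The number $1$ is an exponent on $X_0$. By the three-ball inequality, every compact subset of $X$ has a common positive exponent.

A \emph{Carleman weight} is a function $\phi$ with $d\phi\neq0$ such that, in some metric conformal to $g$,
\[
\Hess\phi(\xi,\xi)+\Hess\phi(\nabla\phi,\nabla\phi)>0\quad\text{whenever }\xi\perp\nabla\phi,\ |\xi|=|\nabla\phi|.
\]
For such a weight, $\|e^{\tau\phi}w\|\leq C\|e^{\tau\phi}\Delta w\|$ for large $\tau$ and for $w$ supported in a fixed compact set \cite[Chapter~28]{Hormander}.

Let $\phi$ be a Carleman weight near $\overline D$, where $D\Subset X$. Suppose that $\phi\leq\phi_+$ on $D$ and $\phi\leq\phi_-<\phi_+$ on $\partial D\setminus X_0$. Cut $u$ off very near $\partial D$, apply the estimate, and optimize in $\tau$. This shows that
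\begin{equation}\label{eq:exponent}
\text{every positive }\alpha<\frac{\phi(x)-\phi_-}{\phi_+-\phi_-}\text{ is an exponent at }x\in D.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $X_0\Subset X\Subset\hM$ and $Y_0\Subset Y\Subset\hM$, where $X$ and $Y$ are connected and have disjoint closures. A bounded solution on $(X\times Y_0)\cup(X_0\times Y)$ extends to the open set of points $(x,y)$ at which there are exponents $\alpha$ for $x$ and $\beta$ for $y$ with $\alpha+\beta>1$.
\end{lemma}
\begin{proof}
If $\chi=1$ on $X$ and $\chi=0$ near $\overline Y$, the kernel of $G\chi RG$ is a solution on $X\times Y$. After subtracting it, we have a function $F$ that is harmonic in each variable.

Restriction to $X_0$ is injective and smoothing on the harmonic functions in $L^2(X)$. This space therefore has an orthonormal basis $e_j$ that is orthogonal in $L^2(X_0)$, with norms $s_j=O(j^{-\infty})$ there. The functions
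\[
F_j(y)=s_j^{-2}\int_{X_0}F(x,y)e_j(x)\,dx
\]
are harmonic and $O(s_j^{-1})$ on $Y$. On $Y_0$ they equal $\langle F(\cdot,y),e_j\rangle_{L^2(X)}$, so they are $O(1)$ there. Hence $|e_j(x)F_j(y)|\leq Cs_j^{\alpha+\beta-1}$, and $\sum e_jF_j$ converges locally uniformly on the stated set. The sum equals $F$ on $X\times Y_0$, and then on $X_0\times Y$ by unique continuation.
\end{proof}

\begin{lemma}\label{lem:initial}
Let $Y_1\Subset\hM\setminus\{p\}$ be a connected open set that meets $E$. For some ball $X_1$ about $p$, there is a solution on $X_1\times Y_1$ that agrees with $K$ where both are defined. The same holds with the variables exchanged.
\end{lemma}
\begin{proof}
Choose $Y\Supset Y_1$ with $p\notin\overline Y$, and $Y_0\Subset Y_1\cap E$. Let $\beta>0$ be an exponent on $Y_1$. Take small balls $X'\Subset X$ about $p$, and $\delta>0$ with $\partial X'\cap\{\psi\leq\delta\}\subset U$. Put $D=X'\cap\{\psi>-\eps\}$, and let $X_0\Subset X\cap U$ contain $\partial D\cap\{\psi\leq\delta\}$.

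By \eqref{eq:exponent} with $\phi=-\psi$, any $\alpha<\delta/(\delta+\eps)$ is an exponent at $p$. For small $\eps$ we may take $\alpha>1-\beta$, and Lemma~\ref{lem:cross} applies. The extension agrees with $K$ on $(X_1\cap U)\times Y_1$ by unique continuation in $y$. It then agrees on $X_1\times(Y_1\cap U)$ by unique continuation in $x$. The argument is symmetric in the two variables.
\end{proof}

\begin{lemma}\label{lem:split}
Let $x_0\neq y_0$, and let $\omega_1,\omega_2$ be Carleman weights that vanish at $x_0,y_0$ respectively. A solution defined on $\{\omega_1(x)+\omega_2(y)>0\}$ near $(x_0,y_0)$ extends across this point.
\end{lemma}
\begin{proof}
Use coordinates $(x',x_n)$ centered at $x_0$, with $x_n=\omega_1$. For a small fixed $\eps$, the function $\phi=x_n-\eps|x|^2$ is still a Carleman weight near $x_0$. For small $0<a'<a$, put
\[
D=\{\eps|x'|^2<2a,\ -a'<x_n<a\}.
\]
Let $X$ be a thin neighborhood of $\overline D$, and let $X_0$ be a thin neighborhood of the top face of $D$. Then \eqref{eq:exponent} applies with $\phi_+=a-\eps a^2$ and $\phi_-=-a'-\eps a'^2$. As $a'\to a$, the bound at $x_0$ tends to $(1+\eps a)/2$. For $a'$ near $a$, we thus obtain an exponent greater than $1/2$ at $x_0$ and along the whole segment $\{x'=0,\ 0\leq x_n\leq a\}$.

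Make the same construction in $y$, with the same $a$ and $a'$. Since $a'<a$, the resulting cross is compactly contained in $\{\omega_1+\omega_2>0\}$. Lemma~\ref{lem:cross} gives a solution near the product of the segment with $\{y_0\}$. It agrees with the given solution near the top end. By unique continuation, it agrees along the segment, and hence on the positive side near $(x_0,y_0)$.
\end{proof}

\subsection{Reaching the diagonal}

For large $\lambda$, equip $B$ with the metric
\[
g_\lambda=\rho^{-2}g_0,\qquad\rho=(r_*^2-|x-p|^2)\,e^{\lambda\psi}.
\]
This metric is complete, and $\Hess_{g_0}\log\rho\leq-c\lambda g_0$. Its sectional curvature on a plane $\Pi$ is
\begin{equation}\label{eq:curvature}
\rho^2\bigl(\sec_{g_0}(\Pi)+\tr_\Pi\Hess\log\rho-|(\nabla\log\rho)^{\perp\Pi}|^2\bigr)\leq-c\lambda\rho^2.
\end{equation}
Thus $(B,g_\lambda)$ is a negatively curved Hadamard manifold. Write $d$ for its distance function and $B_\lambda(x,a)$ for its closed balls.

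Let $B_2$ be the $g_0$-ball of radius $r_*/2$ about $p$. By Lemma~\ref{lem:initial}, there is a ball $B_1\Subset B_2$ about $p$ such that $K$ extends to all $x$ near $\overline{B_1}$ and $y\notin\overline{B_2}$. By the same lemma with the variables exchanged, there is a ball $B_0\Subset B_1$ about $p$ such that $K$ extends to all $x$ near $\partial B_1$ and $y\in B_0$. These two regions are disjoint. Fix $\delta>0$ with
\[
\overline{B_2}\cap\{\psi\leq2\delta\}\subset U\cup B_0,
\]
and put $W_s=\overline{B_1}\cap\{\psi\leq s\}$.

\begin{proposition}\label{prop:offdiagonal}
The restriction of $K$ to $y\in E\setminus\overline B$ extends to a solution for $x$ near $W_{\delta/2}$ and all $y\neq x$.
\end{proposition}
\begin{proof}
For $x\in\overline{B_1}$, let $a(x)$ be the infimum of the $a>0$ for which this restriction extends to a solution on $V\times(\hM\setminus B_\lambda(x,a))$, for some neighborhood $V$ of $x$. Complements of balls are connected, so such extensions are unique. The function $a$ is finite and upper semicontinuous, and it vanishes on $U$.

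Let $x\in\partial B_1\setminus U$. Near $x$, the kernel is defined for all $y$ outside $\overline{B_2}\cap\{\psi\geq\delta\}$. This set is $g_0$-convex and contains $x$, and $\rho\geq ce^{\lambda\delta}$ on it. Hence $a\leq Ce^{-\lambda\delta}$ on $\partial B_1$.

We claim that $a$ cannot attain a positive maximum $a_0$ at a point $x_0\in B_1$. If it did, we would have a solution on $\{x\in B_1,\ d(x,y)>a_0\}$. Fix $y_0$ with $d(x_0,y_0)=a_0$, and let $\gamma$ be the geodesic from $y_0$ to $x_0$. Exponentiate the normal hyperplane at the midpoint of $\gamma$. Let $\omega$ be the signed distance from the resulting hypersurface, with $\omega(x_0)=a_0/2$.

By \eqref{eq:curvature} and the Riccati equation, $\omega$ is smooth near $\gamma$. Its Hessian on $\dot\gamma^\perp$ is positive definite at $x_0$ and negative definite at $y_0$. So $\omega-a_0/2$ and $-\omega-a_0/2$ are Carleman weights near $x_0$ and $y_0$. Since $|\nabla\omega|=1$, we have $d(x,y)\geq\omega(x)-\omega(y)$ near $(x_0,y_0)$. Lemma~\ref{lem:split} therefore extends the solution across $(x_0,y_0)$.

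Take these extensions on boxes in the coordinates $(x,s,\theta)$, where $y=\exp_x(s\theta)$. Every component of an overlap meets $\{s>a_0\}$, so the extensions agree. Finitely many boxes cover the sphere of points $y_0$. This gives $a(x_0)<a_0$, which proves the claim.

It follows that $a\leq Ce^{-\lambda\delta}$ on $\overline{B_1}$. Near $W_{\delta/2}$ we have $\rho\leq Ce^{3\lambda\delta/4}$, so the excluded balls have $g_0$-radius $O(e^{-\lambda\delta/4})$. Let $\lambda\to\infty$.
\end{proof}

\subsection{Growth at the diagonal}

We continue to write $K$ for the extension. It remains to show that its singularity has finite order. Write $g_\lambda=e^{2u}g$. Conformal covariance gives
\[
P:=e^{-(n+2)u/2}\,\Delta\,e^{(n-2)u/2}=\Delta_{g_\lambda}+V,\qquad|V|\leq C\lambda^2\rho^2\quad\text{on }B_2.
\]
Put
\[
\mathcal O=\{x\in B_1,\ 0<|x-y|<\lambda^{-3}\}\qquad\text{and}\qquad\kappa=\lambda\rho(x)^2.
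\]
In the next lemma, all geometric operations refer to the product metric $g_\lambda\oplus g_\lambda$.

\begin{lemma}\label{lem:carleman}
There are constants $N$ and $C$ such that, for all large $\lambda$, all $\eps>0$, and all smooth $w$ with compact support in $\mathcal O\cap\{d\geq\eps\}$,
\[
\int_{d>\eps}\kappa d\,(d-\eps)^{2N-3}w^2\leq C\int_{d>\eps}(d-\eps)^{2N}\bigl(|P_xw|^2+|P_yw|^2\bigr).
\]
\end{lemma}
\begin{proof}
Put $\overline\nabla v=(\nabla_xv,-\nabla_yv)$, and let $\Box=\diver\overline\nabla$ and $\mathcal L=\diver\nabla$. The vector fields $Z=\overline\nabla d$ and $T=\nabla d$ are orthogonal and have length $\sqrt2$. Let $\perp$ denote the component orthogonal to both.

On $\mathcal O$ we have $d\asymp|x-y|/\rho(x)$. Thus $\kappa d^2\leq C\lambda^{-5}$ and $|\nabla\log\kappa|\leq C/d$. Moreover,
\begin{equation}\label{eq:comparison}
\Hess d\,(\xi,\xi)\geq c\kappa d\,|\xi^\perp|^2,\qquad|\Hess d|\leq C/d,\qquad|\Box d|\leq C\kappa d/\lambda.
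\end{equation}
The first bound follows from \eqref{eq:curvature} and the second variation formula. Indeed, the Hessian is at least $\int_0^d(|J'|^2+c\kappa|J|^2)$, where $J$ is the normal Jacobi field with end values $\xi^\perp$.

For the other two bounds, note that the rescaled metric $\lambda^2\rho(x)^2g_\lambda$ has uniformly bounded geometry on the unit ball about $x$. This gives the second bound. In the rescaled metric, the divergence of the gradient of $d$ in either variable is $(n-1)/d-\frac d3\operatorname{Ric}(\dot\gamma,\dot\gamma)+O(d^2)$, so $\Box d=O(d^2)$. Scaling back gives $|\Box d|\leq C\lambda^3\rho^3d^2\leq C\kappa d/\lambda$.

Set
\[
f=N\log(d-\eps),\qquad\theta=\frac N{d-\eps},\qquad v=e^fw,\qquad a=\kappa d\theta,\qquad I=\int a\,(|\nabla v|^2+\theta^2v^2).
\]
Note that $\theta\geq N/d$ and $a\leq\theta^2$. For large $N$, the integrations by parts below produce no boundary terms. Since $Zd=0$,
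\[
e^f\Box w=\Box v-2\theta Zv-\theta(\Box d)v.
\]
Expand the square of the first two terms, discard $\|\Box v\|^2$, and integrate the cross term by parts. This gives
\[
\|\Box v-2\theta Zv\|^2\geq\int4\Bigl(1-\frac1N\Bigr)\theta^2(Zv)^2+4\theta\Hess d\,(\overline\nabla v,\overline\nabla v)-2\theta(\Box d)\langle\nabla v,\overline\nabla v\rangle.
\]
Together with \eqref{eq:comparison}, it yields
\begin{equation}\label{eq:tangential}
\int a\,\bigl(|\nabla^\perp v|^2+(Zv)^2\bigr)\leq C\|e^f\Box w\|^2+CI/\lambda.
\end{equation}

Next,
\[
e^f\mathcal Lw=\mathcal Lv-2\theta Tv+(2\theta^2-\mathcal Lf)v.
\]
The quantities $|\nabla\log a|$, $|\nabla\log\theta|$, $|\nabla T|$ and $|\mathcal Lf|/\theta$ are all $O(\theta/N)$. Pairing this identity with $a\theta^{-1}Tv$, and then with $av$, gives
\[
2\int a\,(Tv)^2\leq\mathcal R,\qquad2\int a\theta^2v^2\leq\int a|\nabla v|^2+\mathcal R,
\]
where $\mathcal R=CI/N+CI^{1/2}\|e^f\mathcal Lw\|$. Combine these inequalities with \eqref{eq:tangential}, and take first $N$ and then $\lambda$ large. We obtain
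\[
I\leq C\|e^f\Box w\|^2+C\|e^f\mathcal Lw\|^2.
\]
Finally, $V^2\leq C\lambda^2\kappa^2\leq C\lambda^{-3}a\theta^2$ at both $x$ and $y$, so the potential terms can be absorbed.
\end{proof}

\begin{proposition}\label{prop:growth}
For $x$ near $p$ and $y\in B_2$, we have $|K(x,y)|\leq C|x-y|^{-C}$.
\end{proposition}
\begin{proof}
For $0<s\leq\delta/2$, let $m(s,r)$ be the supremum of $\log(2+|K|+|\nabla K|)$ over $x\in W_s$ and $y\in\overline{B_2}$ with $|x-y|\geq r$. It is finite by Proposition~\ref{prop:offdiagonal}. We claim that, for large $\lambda$ and $0<s'\leq s-\lambda^{-1/2}$,
\begin{equation}\label{eq:recursion}
m\bigl(s',e^{-\lambda(s-s')/2}\bigr)\leq m\bigl(s,\lambda^{-3}/4\bigr)+C\lambda.
\end{equation}

Put $r=\lambda^{-3}$ and $\eps=C_0re^{-\lambda s}$. Since $d\asymp|x-y|e^{-\lambda\psi(x)}$, we can fix $C_0$ so that $\psi(x)<s$ on $\mathcal O\cap\{d\geq\eps\}$. Apply Lemma~\ref{lem:carleman} to
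\[
w=\chi_1(x)\,\chi_2(|x-y|/r)\,e^{-(n-2)(u(x)+u(y))/2}K.
\]
Here $\chi_1\in C_c^\infty(B_1)$ equals one near $\overline{B_0}$, and $\chi_2\in C_c^\infty([0,1))$ equals one on $[0,1/2]$.

On $\{d\geq\eps\}$ we have $|x-y|\geq e^{-C\lambda}$, so the source $R_xG$ is $O(e^{C\lambda})$. The terms containing derivatives of $\chi_1$ are also $O(e^{C\lambda})$. Indeed, they are supported where $x$ lies in the compact subset $W_{\delta/2}\setminus B_0$ of $U$, and there $K=A_xG$. The terms containing derivatives of $\chi_2$ are controlled by $m(s,r/4)$. All weights and conformal factors are at most $e^{C\lambda}$, and they are at least $e^{-C\lambda}$ on $\{d\geq2\eps\}$. Therefore the $L^2$ norm of $K$ on
\[
\{\chi_1=1,\ |x-y|\leq r/2,\ d\geq2\eps\}
\]
is at most $\exp(m(s,r/4)+C\lambda)$.

Let $r'=e^{-\lambda(s-s')/2}$. If $x\in W_{s'}\cap B_0$ and $r'\leq|x-y|\leq r/4$, this set contains the ball of radius $r'/10$ about $(x,y)$. Interior elliptic estimates give the required bound at such points. The remaining points are covered by $m(s,r/4)$ or by the formula $K=A_xG$. This proves \eqref{eq:recursion}.

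Now put
\[
\lambda_j=2^j\lambda_0,\qquad r_j=\lambda_j^{-3}/4,\qquad s_0=\delta/2,\qquad s_{j+1}=s_j-\lambda_j^{-1/2}.
\]
For large $\lambda_0$, we have $s_j\geq\delta/4$ and $e^{-\sqrt{\lambda_j}/2}\leq r_{j+1}$. Iterating \eqref{eq:recursion} gives $m(\delta/4,r_j)\leq m(s_j,r_j)\leq C\lambda_j$. One more application gives $m(\delta/8,e^{-\lambda_j\delta/16})\leq C\lambda_j$ for all large $j$. This is the asserted polynomial bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For $x$ near $p$, the function $K(x,\cdot)$ is harmonic off $x$ and vanishes on the outer boundary. By Proposition~\ref{prop:growth}, it extends to a distribution. Hence it equals $G\mu_x$, where $\mu_x$ is supported at $x$ and has order at most some fixed $k$. In particular, $GRv(x)=\mu_x(v)$ for $v\in\mathcal H$.

By Lemma~\ref{lem:jets}, we can choose finitely many $v_i\in\mathcal H$ whose $k$-jets form a frame for the harmonic jets near $p$. Define $A$ by $Av_i=GRv_i$, and let it vanish on a smooth complement of the harmonic jets. Then $A$ has smooth coefficients and $K=A_xG$. By unique continuation, $K=\Gamma$ for all $y\in E$. The same argument applied to $R^*$ produces $\tilde A$. So $p$ is regular, which is a contradiction. Thus $U=\hM$.

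The local operators $A$, normalized as above, vanish on $E$. Patching finitely many of them gives an operator on $M$, flat on $\partial M$, with $Av=GRv$ for $v\in\mathcal H$. Then $R-\Delta A$ annihilates $\mathcal H$, and Lemma~\ref{lem:jets} finishes the proof.
\end{proof}

\section{Extension of boundary symmetries}\label{sec:extension}

We now deduce Theorem~\ref{thm:A}. In coordinates $(t,x)$ near a hypersurface, write the Laplace equation as $\mathbf u'=\mathbb Q\mathbf u$. Here $\mathbf u=(u,u')$ and the prime denotes $\partial_t$. Every differential operator is equivalent to a unique operator $A+B\partial_t$ with $A$ and $B$ tangential. It is a symmetry exactly when $(A,B)$ is the first row of a matrix $\mathbb L(t)$ of tangential differential operators that satisfies
\begin{equation}\label{eq:lax}
\mathbb L'=[\mathbb Q,\mathbb L].
\end{equation}
The value of $\mathbb L$ at one time therefore determines its Taylor series there.

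\begin{lemma}\label{lem:order}
Let $L$ be a symmetry on a connected manifold, and let $k\geq-1$. Suppose that $L$ is the sum of an operator of order at most $k$ and an operator that is flat at some point. Then $L$ is equivalent to an operator of order at most $k$, and to zero if $k=-1$.
\end{lemma}
\begin{proof}
If $\ord L>k$, its principal symbol is a conformal Killing tensor that vanishes to infinite order at the point. The trace-free part of such a tensor vanishes identically \cite[Theorem~1.1 and Corollary~1.2]{DS}. The symbol is thus divisible by $|\xi|^2$. We lower the order by subtracting an operator $B\Delta$ with $B$ flat at the point, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (2) implies (1), and uniqueness follows from Lemma~\ref{lem:jets}. Assume (1), and put $k=\max\{\ord A_0,1+\ord A_1\}$. Let $t$ be the distance to $\partial M$. Let $\mathbb L(t)$ be the formal power series solution of \eqref{eq:lax} with
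\[
\mathbb L(0)=\begin{pmatrix}A_0&-A_1\\-B_0&B_1\end{pmatrix},
\]
and let $(A(t),B(t))$ be its first row. We first show that the orders of the Taylor coefficients stay bounded.

Let $\Lambda_t$ be the Dirichlet-to-Neumann operator of the region at distance at least $t$ from $\partial M$. This is a smooth family of first-order pseudodifferential operators with principal symbol $|\xi|$ \cite{LU}. Harmonic functions satisfy $u'=-\Lambda_tu$.

Given a harmonic $u$, let $w$ be the harmonic function with boundary value $(A_0+A_1\Lambda)u$. By (1), its Cauchy data are $\mathbb L(0)\mathbf u(0)$. Hence $w=Zu$ as formal series, where $Z=A-B\Lambda_t$. Differentiating gives $(Z'-[Z,\Lambda_t])u=0$. Since $u(0)$ is arbitrary, $Z'=[Z,\Lambda_t]$. A commutator with $\Lambda_t$ or its derivatives does not raise the order, so all Taylor coefficients of $Z$ have order at most $k$.

Suppose that $\ord B^{(i)}(0)\leq k-1$ for $i<j$. Then $A^{(j)}(0)-B^{(j)}(0)\Lambda$ has order at most $k$. Its two terms cannot cancel at leading order, because their homogeneous symbols of a given degree have opposite parities in $\xi$. Thus $\ord A^{(j)}(0)\leq k$ and $\ord B^{(j)}(0)\leq k-1$, for all $j$ by induction.

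Borel's lemma now gives an operator $\tilde L$ of order at most $k$, supported in a collar, with Taylor series $A+B\partial_t$. By \eqref{eq:lax}, $\Delta\tilde L$ is equivalent to an operator $R$ that is flat on $\partial M$. The function $\tilde Lu-w$ has zero Cauchy data. For harmonic $v$, Green's formula therefore gives
\[
\int_Mv\,Ru=\int_Mv\,\Delta(\tilde Lu-w)=0.
\]
By Theorem~\ref{thm:linear}, $R$ is equivalent to $\Delta A_*$ for some $A_*$ that is flat on $\partial M$. Then $L=\tilde L-A_*$ is a symmetry with the required boundary values. Lemma~\ref{lem:order} reduces its order to $k$.
\end{proof}

Corollary~\ref{cor:commute} is the case $A_0=B_1=\Delta_{\partial M}$ and $A_1=B_0=0$.

\section{Separation of variables}\label{sec:separation}

This section is devoted to Theorem~\ref{thm:B}. Let $n\geq3$, let $\Sigma$ be admissible, and write $S_0=\Delta_h$. Until the proof of the converse, we assume that $[\Lambda,\Delta_{\partial M}]=0$.

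Let $L$ be the symmetry from Corollary~\ref{cor:commute}. Then $L1=0$, and by construction $\mathbb L=S_0\operatorname{Id}$ on $\Sigma$. On a separable collar, $S_0$ is also a symmetry, with the same matrix on $\Sigma$. By \eqref{eq:lax} and Lemma~\ref{lem:order}, $L$ is equivalent to $S_0$ on the whole collar.

\subsection{Extending a separable collar}

\begin{proposition}\label{prop:extend}
There is a separable collar over $\Sigma$. If a separable collar of length $t_0<\infty$ extends to a smooth embedding of $[0,t_0]\times\Sigma$ whose last slice lies in the interior of $M$, then it extends to a longer separable collar.
\end{proposition}
\begin{proof}
The first assertion is the case $t_0=0$ of the following argument.

\emph{Step 1: coordinates.} Extend the coordinates past $t_0$ arbitrarily. The matrix $\mathbb L(t)$ is a smooth family of bounded operators $H^3\oplus H^2\to H^1\oplus L^2$, equal to $S_0\operatorname{Id}$ at $t_0$. For $t$ near $t_0$ it is elliptic in the sense of Douglis and Nirenberg. Its Riesz projection $\Pi(t)$ at $0$ is therefore smoothing, has rank two, and depends smoothly on $t$.

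By \eqref{eq:lax}, $\Pi'=[\mathbb Q,\Pi]$. So $\partial_t-\mathbb Q$ is a connection on the range of $\Pi$. The endomorphism $\mathbb L$ of this range is parallel and vanishes at $t_0$, so it vanishes. The parallel section with initial value $(t_0,1)$ thus continues $t$ past $t_0$ as a harmonic function with $Lt=0$.

Use the flow of $\nabla t/|\nabla t|^2$ to define new coordinates. This flow preserves the flux measure of $t$ on the level sets, which is the volume $dS$ of $h$. The metric therefore has the form \eqref{eq:collar} for some positive definite $q=q_t$, and we must show that $q$ is Killing. Put $Q=\hat q$ and
\[
\mathbb Q=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\qquad\mathbb L=\begin{pmatrix}A&b\\C&D\end{pmatrix}.
\]
The matrix $\left(\begin{smallmatrix}D^*&-b^*\\-C^*&A^*\end{smallmatrix}\right)$ also solves \eqref{eq:lax} and has the same value at $t_0$. By Lemma~\ref{lem:order}, it equals $\mathbb L$. Since $L1=Lt=0$, all four entries annihilate constants. Hence $b$ is a divergence-free vector field, and $S=(A+D)/2$ is a second-order operator in divergence form.

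Equation \eqref{eq:lax} reads
\[
A'=C-bQ,\qquad b'=D-A,\qquad C'=QA-DQ,\qquad D'=Qb-C.
\]
Eliminating $C$, we obtain
\begin{equation}\label{eq:structure}
S'=\tfrac12[Q,b],\qquad b'''=2(Qb'+b'Q)+Q'b+bQ'-2[Q,S].
\end{equation}
At $t_0$ we have $S=S_0$ and $b=b'=b''=0$. It suffices to show that $b=0$ on a short interval $[t_0,t_1]$, because then $S=S_0$ and $[Q,S_0]=0$.

\emph{Step 2: linear equations.} We identify a symmetric tensor with its polynomial in $\xi\in T^*\Sigma$, and we write $\eta$ for the covariable of pseudodifferential operators on $\Sigma$. Let $\xi_\perp$ be the component of $\xi$ orthogonal to $\eta$. We write $\Psi^j$ for any smooth family of operators of order $j$, and $\|\cdot\|_j$ for the $H^j(\Sigma)$ norm.

Let $\Theta$ be a self-adjoint operator on vector fields with scalar principal symbol $q(\eta)/|\eta|^2$. Let $\mathbb P$ be the orthogonal projection onto divergence-free fields, and put $Y=\frac12\int_{t_0}^t\mathbb P\Theta b$. Let $\bar q$ be the $L^2$ projection of $q$ onto the finite-dimensional space of Killing tensors, and let $\bar Q$ be the associated operator. Define tensors $\sigma$ and $\kappa$ as follows:
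\begin{itemize}
\item $\hat\sigma=S-S_0-[S_0,Y]$;
\item $\kappa$ is the component orthogonal to the Killing tensors of the tensor associated with $Q-[\bar Q,Y]$.
\end{itemize}
Admissibility and the Jacobi identity give
\[
[Q,S]=[\hat\kappa,S_0]+[Q,\hat\sigma]+F,\qquad F=[Q-\bar Q,[S_0,Y]].
\]
The term $F$ is quadratic in $(\kappa,Y)$, and all derivatives of these tensors are bounded. By interpolation, any fixed norm of the coefficients of $F$ is at most $C(\|\kappa\|_{-1}+\|Y\|_{-1})^{3/2}$. Both $\kappa$ and $Y$ vanish at $t_0$. On a short interval, therefore, such a norm is bounded by an arbitrarily small multiple of $\|\kappa\|_{-1}+\|Y\|_{-1}$.

The second equation in \eqref{eq:structure} is an identity between skew-adjoint operators of order three. It splits into an equation for the cubic symbol and an equation for the vector field that remains after subtracting the Weyl-ordered covariant quantization of that symbol.

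To compute the principal parts, freeze $q$ and $h$, and take unknowns proportional to $e^{\zeta\cdot x}$ with $\zeta=i\eta$. Apply the operators to $e^{(\xi-\zeta/2)\cdot x}$. Then $b$ acts by $b(\xi)$, since $b(\zeta)=0$, and $\hat\sigma$ acts by $-\sigma(\xi)+\sigma(\zeta)/4$. A commutator with $Q$ multiplies by $-2q(\xi,\zeta)$, and an anticommutator multiplies by $-2q(\xi)-q(\zeta)/2$. Writing operators in terms of their principal symbols, we find
\begin{align}
\sigma'(\xi)&=i\,q(\xi_\perp,\eta)\,b(\xi_\perp)+\Psi^0b,\label{eq:sigma}\\
q(\xi)b'(\xi)&=i(\xi\cdot\eta)\kappa(\xi)-i\,q(\xi,\eta)\sigma(\xi)+\Psi^0(b,\sigma,\kappa)+F_1,\label{eq:cubic}\\
b'''(\xi)-q(\eta)b'(\xi)&=i(\xi\cdot\eta)\kappa(\eta)-i\,q(\xi,\eta)\sigma(\eta)+\Psi^1b'+\Psi^2(b,\sigma,\kappa)+F_2.\label{eq:vector}
\end{align}
Here $F_1$ and $F_2$ are the contributions of $F$. The field $Y$ was chosen so that only $\xi_\perp$ appears in \eqref{eq:sigma}.

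In \eqref{eq:cubic}, $\kappa$ enters exactly through its symmetrized covariant derivative. This operator has injective symbol, and $\kappa$ is orthogonal to its kernel. Hence
\begin{equation}\label{eq:kappa}
\|\kappa\|_j\leq C\bigl(\|b'\|_{j-1}+\|b\|_{j-1}+\|\sigma\|_j+\|Y\|_{-1}\bigr),\qquad j=0,-1.
\end{equation}

Let $\phi$ be the function obtained from $\sigma$ by a fixed operator with principal symbol $\sigma\mapsto\sigma(\eta)/|\eta|^2$. By \eqref{eq:sigma}, $\phi'=\Psi^0b$. Applying $\mathbb P$ to \eqref{eq:vector} removes the leading term in $\kappa$ and leaves
\begin{equation}\label{eq:projected}
b'''(\xi)-q(\eta)b'(\xi)=-i|\eta|^2q(\xi_\perp,\eta)\,\phi+\Psi^1b'+\Psi^2(b,\sigma,\kappa)+\mathbb PF_2.
\end{equation}

\emph{Step 3: energy estimate.} Put
\[
\mathcal E=\|b\|_0^2+\|b'\|_{-1}^2+\|\sigma\|_0^2+\|Y\|_0^2\qquad\text{and}\qquad\mathcal I=\int_{t_0}^t\mathcal E.
\]
By \eqref{eq:kappa}, $\|\kappa\|_0^2\leq C\mathcal E$. Let $\Theta_1$ and $\Theta_2$ be self-adjoint operators of order zero whose principal symbols are the Hermitian forms $\int|\sigma(\xi)|^2$ and $\int q(\xi)|b(\xi)|^2$. Both integrals are over the unit sphere of $\eta^\perp$.

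Apply to \eqref{eq:cubic} an operator of order zero whose symbol restricts to this sphere and pairs with linear forms, and then pair with $b$. The leading term in $\kappa$ disappears. By \eqref{eq:sigma}, we obtain
\[
\langle\Theta_2b',b\rangle=\langle\Theta_1\sigma,\sigma'\rangle+O(\mathcal E).
\]
Hence $\langle\Theta_1\sigma,\sigma\rangle\leq C\|b\|_0^2+C\mathcal I$. Equation \eqref{eq:sigma} also shows that the squared $L^2$ norm of the part $\sigma(\xi)-\sigma(\xi_\perp)$ of $\sigma$ is $O(\mathcal I)$. The same is true of $\|\sigma\|_{-1}^2$, $\|\phi\|_0^2$, $\|Y\|_0^2$ and $\|b\|_{-1}^2$. G\aa rding's inequality now gives
\begin{equation}\label{eq:sigmabound}
\|\sigma\|_0^2\leq C\|b\|_0^2+C\mathcal I.
\end{equation}

Next, pair \eqref{eq:projected} with $b$ in $H^{-1}$. By \eqref{eq:sigma}, the term in $\phi$ contributes
\[
\langle\phi,\tr\sigma'\rangle+O(\mathcal E)=\langle\phi,\tr\sigma\rangle'+O(\mathcal E).
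\]
Integrating in $t$, we find
\[
\tfrac12\bigl(\|b\|_{-1}^2\bigr)''=\tfrac32\|b'\|_{-1}^2+\tfrac12\langle\Theta b,b\rangle+\langle\phi,\tr\sigma\rangle+O(\mathcal I).
\]
Together with \eqref{eq:sigmabound} and G\aa rding's inequality, this yields
\begin{equation}\label{eq:energy}
\mathcal E\leq C\bigl(\|b\|_{-1}^2\bigr)''+C\mathcal I.
\end{equation}

\emph{Step 4: uniqueness.} Let $\varphi=1-e^{-\beta(t-t_0)}$, with $\beta$ large and fixed. For large $\tau$, set
\[
\wn f_j^2=\int_{t_0}^{t_1}e^{-2\tau\varphi}\|f\|_j^2\,dt\qquad\text{and}\qquad e_\tau=\tau e^{-\tau\varphi(t_1)}.
\]
If $f(t_0)=0$, then $\tau\wn f_j\leq C\wn{f'}_j$. Multiplying \eqref{eq:energy} by $e^{-2\tau\varphi}$ and integrating by parts gives
\begin{equation}\label{eq:high}
\wn b_0\leq C\tau\wn b_{-1}+Ce_\tau.
\end{equation}
It follows that $\wn\phi_0+\wn\sigma_{-1}+\wn Y_0\leq C\wn b_{-1}+Ce_\tau$.

The left side of \eqref{eq:projected} is an elliptic operator in $(t,x)$ applied to $b'$, and $b'$ has zero Cauchy data at $t_0$. The operator has scalar principal part, and $-\varphi$ is a Carleman weight for it. Extend $b'$ with compact support past $t_1$, and apply the usual Carleman estimate, with its gain of $\tau^{1/2}$ in $H^1$, to $(1+S_0)^{-3/2}b'$. The commutator with $(1+S_0)^{-3/2}$ is absorbed, where $S_0$ acts on vector fields as the rough Laplacian. Using \eqref{eq:kappa}, we obtain
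\[
\tau^{1/2}\wn{b'}_{-2}\leq C\bigl(\wn{b'}_{-2}+\wn b_{-1}+e_\tau\bigr).
\]
Thus $\tau^{3/2}\wn b_{-2}\leq C(\wn b_{-1}+e_\tau)$. Combining this with \eqref{eq:high} gives
\[
\wn b_{-1}^2\leq\wn b_0\,\wn b_{-2}\leq C\tau^{-1/2}\bigl(\wn b_{-1}+e_\tau\bigr)^2.
\]
So $\wn b_{-1}\leq Ce_\tau$. Letting $\tau\to\infty$ shows that $b=0$ on $[t_0,t_1]$.
\end{proof}

\subsection{The end of the collar}

In any separable collar, $t$ is the harmonic function with Cauchy data $t=0$ and $\partial_\nu t=-1$ on $\Sigma$. There is therefore a unique maximal separable collar $\pi$. Let $T$ be its length and $\Omega$ its image.

Regard the principal symbol of $L$ as a symmetric endomorphism $\ell$ of $TM$, and let $\ell_0$ be its smallest eigenvalue. On $\Omega$, the operator $L$ is equivalent to $S_0$. The eigenvalues of $\ell-\ell_0$ are thus $0$, in the direction $\partial_t$, together with $\mu_i=c/q_i$, where the $q_i$ are the eigenvalues of $q_t$. The $\mu_i$ are also the eigenvalues of the metric on the slice with respect to $h$. From \eqref{eq:collar} we obtain
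\begin{equation}\label{eq:adjugate}
c=\prod_i\mu_i,\qquad q_i=\prod_{j\neq i}\mu_j,\qquad\partial_t\otimes\partial_t=\Xi:=\operatorname{adj}(\ell-\ell_0).
\end{equation}
The tensor $\Xi$ is continuous on all of $M$. The $\mu_i$, the function $c$ and the tensors $q_t$ are bounded, so $\pi$ is Lipschitz.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\partial M$ is disconnected. The operator $\Lambda$ preserves the locally constant functions. So the harmonic function equal to $0$ on $\Sigma$ and to $1$ on $\partial M\setminus\Sigma$ has constant nonzero normal derivative on $\Sigma$. A multiple of it extends $t$ to $M$, with value $T_1\geq T$ on $\partial M\setminus\Sigma$.

Since $|\nabla t|^2=1/c$ is bounded below on $\Omega$, the gradient flow extends $\pi$ to a smooth embedding of $[0,T]\times\Sigma$. Proposition~\ref{prop:extend} forces $T=T_1$. By the maximum principle the last slice lies in $\partial M$, so the embedding is onto. On this slice, $L$ acts on the Dirichlet data both as $S_0$ and as $\Delta_{\partial M}$. Hence $c\,q_T^{-1}=h$. By \eqref{eq:collar}, this gives $c=1$ and $q_T=q_0$, which is type (1).

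Now let $\partial M=\Sigma$. If $T=\infty$, the functions $\min(t/k,1)$ extend by $1$ to $M\setminus\Omega$. They vanish on $\partial M$ and have energy $O(1/k)$. So $M\setminus\Omega$ has zero capacity, which is type (3).

It remains to treat $T<\infty$. The map $\pi$ extends continuously to $t=T$; put $\pi_T=\pi(T,\cdot)$. Let $E_\lambda$ be an eigenspace of $S_0$, and let $\mathcal H_\lambda$ be the space of harmonic extensions of its elements. For $u\in\mathcal H_\lambda$, both Cauchy data lie in $E_\lambda$. By unique continuation, $u$ is then a solution of the ordinary differential equation $u''=\hat q_tu$ in $E_\lambda$. The coefficients are bounded, so $u(T)$ and $u'(T)$ exist in $E_\lambda$ and determine $u$. Let $\mathcal D_\lambda$ and $\mathcal N_\lambda$ be the spaces of these values $u(T)$ and $u'(T)$.

The sum of the spaces $\mathcal H_\lambda$ is dense among the harmonic functions in $C^\infty(M)$. By Lemma~\ref{lem:jets}, it supplies local coordinates near each point. Hence $\pi_T$ is smooth, and $\pi$ is $C^1$ up to $t=T$. For $f\in C^\infty(M)$ and $v\in\mathcal H_\lambda$, Green's formula gives
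\begin{equation}\label{eq:core}
\int_{M\setminus\Omega}\langle\nabla f,\nabla v\rangle=-\int_\Sigma(f\circ\pi_T)\,v'(T)\,dS.
\end{equation}

We claim that $\mathcal D_\lambda\neq E_\lambda$ for some $\lambda$. Otherwise every eigenfunction factors smoothly through $\pi_T$, so $\pi_T$ is an embedding. The $\mu_i$, and hence $c$, are then positive at $t=T$. It follows that $\pi$ is a $C^1$ embedding of $[0,T]\times\Sigma$. The function $t$ is harmonic on one side of the smooth hypersurface $\pi_T(\Sigma)$ and is constant on it, so it is smooth up to this hypersurface. Then $\pi$ is smooth up to $t=T$, and Proposition~\ref{prop:extend} contradicts maximality. This proves the claim.

Consequently, some nonconstant $v\in\mathcal H_\lambda$ has $v(T)=0$. By \eqref{eq:core}, $\nabla v=0$ almost everywhere on $M\setminus\Omega$. The critical set of a nonconstant harmonic function is null, so $M\setminus\Omega$ is null. Thus the extension of $\pi$ is onto, and both sides of \eqref{eq:core} always vanish.

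In particular, $\mathcal D_\lambda\perp\mathcal N_\lambda$. Since $\mathcal H_\lambda$ injects into $\mathcal D_\lambda\oplus\mathcal N_\lambda$ and has the same dimension as $E_\lambda$, we have $E_\lambda=\mathcal D_\lambda\oplus\mathcal N_\lambda$. Write $L^2(\Sigma)=\mathcal D\oplus\mathcal N$ for the resulting splitting, and let $J$ be $+1$ on $\mathcal D$ and $-1$ on $\mathcal N$. By \eqref{eq:core}, $f\circ\pi_T\in\mathcal D$ for every continuous $f$. Using \eqref{eq:adjugate}, we find that for $u\in\mathcal H_\lambda$ and $v\in\mathcal H_{\lambda'}$,
\[
u(T)v(T)\in\mathcal D,\qquad u(T)v'(T)\in\mathcal D^\perp,\qquad u'(T)v'(T)=\Xi(du,dv)\circ\pi_T\in\mathcal D.
\]
So $J$ is multiplicative on finite sums of eigenfunctions.

Since $J$ commutes with $S_0$, it is continuous on $C^\infty(\Sigma)$, and is therefore an automorphism of this algebra. Hence $J=\iota^*$ for a diffeomorphism $\iota$. This diffeomorphism is an involution. It is an isometry because $J$ commutes with $S_0$, and it is nontrivial by the claim. Every $f\circ\pi_T$ is $\iota$-invariant, and every invariant eigenfunction factors through $\pi_T$. The fibers of $\pi_T$ are thus exactly the orbits of $\iota$, which is type (2).

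Conversely, suppose that $M$ has a separable collar of one of the three types. Let $u$ be harmonic, with boundary value in the $\lambda$-eigenspace of $\Delta_{\partial M}$. Let $\tilde u$ be obtained by projecting $u(t,\cdot)$ onto $E_\lambda$ for each $t$. It has the same boundary value as $u$; in type (1), this uses $q_T=q_0$. The Dirichlet energy of $u$ is
\[
\int_0^T\bigl(\|u'\|^2+\langle\hat q_tu,u\rangle\bigr)\,dt,
\]
and $\hat q_t$ commutes with the projection. So the energy of $\tilde u$ on $\Omega$ is at most that of $u$.

Moreover, $\tilde u\in H^1(M)$. This is clear in type (1). In type (3), $\tilde u$ is bounded, and sets of zero capacity are removable. In type (2), $\tilde u$ descends to a continuous function on $M$, because the projection commutes with $\iota^*$. The set $M\setminus\Omega$ has finite $(n-1)$-dimensional measure, so almost every coordinate line meets it in finitely many points. Thus $\tilde u$ is absolutely continuous on almost every such line.

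Dirichlet's principle now gives $\tilde u=u$. Since $\partial_\nu=\pm\partial_t$ on $\partial M$, the operator $\Lambda$ preserves every eigenspace of $\Delta_{\partial M}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:warped}]
Under the hypothesis, separable collars are exactly warped products $ds^2+f(s)^2h$, with $dt=f^{1-n}ds$. The listed manifolds are of types (1) and (2), and type (1) is the first case of the corollary.

In type (2), the proof above shows that $v'(T)$ is odd under $\iota$ for every $v\in\mathcal H_\lambda$, and is not always zero. So $f>0$ at the end of the collar, and $\partial_t\pi(T,\iota x)=-\partial_t\pi(T,x)\neq0$. Hence $\iota$ is free, and $\pi_T$ embeds $\Sigma/\iota$ as a one-sided hypersurface. The normal exponential map of this hypersurface gives the stated double cover.

In type (3), the variable $s$ is the distance to the boundary, so it is bounded, while $t\to\infty$. Thus $f\to0$ along a sequence, and the normal geodesics all converge to one point. The slices are then geodesic spheres about this point. After rescaling they converge to a round sphere, so $\Sigma$ is round. This contradicts the hypothesis on its Killing tensors.
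\end{proof}

\section{Rigidity of Euclidean balls}\label{sec:ball}

Our last result needs only a first-order symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\Lambda^2=B_0+B_1\Lambda$. Theorem~\ref{thm:A}, with $A_0=0$ and $A_1=1$, gives a first-order symmetry $X$ such that $Xu=\partial_\nu u$ on $\partial M$ for all harmonic $u$. The harmonic function $X1$ vanishes on the boundary, so $X$ is a vector field. By Lemma~\ref{lem:jets}, $X=\nu$ on $\partial M$.

The symbol of a symmetry is conformal Killing, so the Lie derivative of $g$ along $X$ is $2\phi g$ for some function $\phi$. Then $[\Delta,X]=2\phi\Delta+(n-2)\nabla\phi$. Since $X$ preserves harmonic functions and $n\geq3$, the function $\phi$ is constant. The divergence theorem shows that $\phi>0$.

The flow $\Phi_s$ of $-X$ maps $M$ into itself for $s\geq0$, and $\Phi_s^*g=e^{-2\phi s}g$. It therefore contracts $M$ to an interior fixed point. Also,
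\[
|\mathrm{Rm}|=e^{-2\phi s}\,|\mathrm{Rm}|\circ\Phi_s\to0,
\]
so $g$ is flat. For large $s$, the image of $\Phi_s$ lies in a Euclidean chart about the fixed point. Thus $M$ is a Euclidean domain on which $X=\phi x+Jx$, with $J$ skew-symmetric.

On $T\partial M$, the map $\phi+J$ is the shape operator. So $J$ preserves $T\partial M$ and is symmetric there, and hence $J=0$. Then $|x|=1/\phi$ on $\partial M$, and $M$ is a ball.

Conversely, the ball of radius $r$ satisfies $\Lambda^2=\Delta_{\partial M}-\frac{n-2}{r}\Lambda$. The right side is not a differential operator, which proves the last assertion.
\end{proof}

\end{document}
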